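\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\vr}{\varepsilon}

\begin{document}

\title{\bf\Large The strongly indefinite critical Choquard equation in dimensions three and higher: infinitely many solutions for all periodic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Choquard equation
$$-\Delta u+V(x)u=\Big(\int_{\R^N}\frac{K(y)|u|^{p}+F(y,u)}{|x-y|^{\mu}}dy\Big)\Big(K(x)|u|^{p-2}u+\frac1pf(x,u)\Big)\quad\mbox{in }\R^N,$$
where $N\geq3$, $0<\mu<\min\{4,N\}$, $p=\frac{2N-\mu}{N-2}$, the coefficients are periodic and $0\notin\sigma(-\Delta+V)$. For a class of odd perturbations which contains $f=\lambda|u|^{q-2}u$ for all $\lambda>0$ and $2\leq q<p$, we find solutions of arbitrarily large energy, with no further condition on $V$ or on $K>0$. For these perturbations this settles the case $N=3$, left open by Gao and Yang, and removes their flatness and sign conditions when $N\geq4$. We also solve the unperturbed equation in a spectral gap when $N=3$, $K\equiv1$ and $\mu<1$.
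\end{abstract}

\section{\large Introduction and main results}

The subject of this paper is the periodic nonlocal problem
\begin{equation}\label{E1}
-\Delta u+V(x)u=\Big(\int_{\R^N}\frac{G(y,u)}{|x-y|^{\mu}}dy\Big)g(x,u),\qquad u\in H^1(\R^N),
\end{equation}
with $g=\partial_uG$, $N\geq3$ and $0<\mu<\min\{4,N\}$. Its prototype is the Choquard--Pekar equation, where $N=3$, $\mu=1$ and $G=u^2$. It models polarons, one component plasmas and self-gravitating matter; see the survey \cite{MV}. The variational treatment rests on the Hardy--Littlewood--Sobolev inequality, which we use in the following form \cite{LL}.

\begin{Prop}\label{HLS}
Let $r=\frac{2N}{2N-\mu}$. The bilinear form
$$D(a,b)=\int_{\R^N}\int_{\R^N}\frac{a(x)b(y)}{|x-y|^\mu}dxdy$$
is bounded and positive semidefinite on $L^r(\R^N)$.
\end{Prop}

The largest admissible growth of $G$ is thus given by the upper critical exponent
$$p=2^*_\mu=\frac{2N-\mu}{N-2}.$$
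In our range of $\mu$ we have $2<p<2^*=\frac{2N}{N-2}$.

When $0$ lies in a bounded gap of the spectrum of $-\Delta+V$, problem \eqref{E1} is strongly indefinite. For subcritical $G$, one solution was found by Buffoni, Jeanjean and Stuart \cite{BJS} and infinitely many by Ackermann \cite{A}. The critical equation
\begin{equation}\label{E2}
-\Delta u+V(x)u=\Big(\int_{\R^N}\frac{K(y)|u|^{p}+F(y,u)}{|x-y|^{\mu}}dy\Big)\Big(K(x)|u|^{p-2}u+\frac1pf(x,u)\Big),
\end{equation}
where $F(x,u)=\int_0^uf(x,s)ds$, was considered by Gao and Yang \cite{GY}, following the work of Chabrowski and Szulkin \cite{CS} on the local problem. They obtained one nontrivial solution provided that $N\geq4$ and that, at a maximum point $x_0$ of $K$,
\begin{equation}\label{flat}
K(x)-K(x_0)=o(|x-x_0|^2)\qquad\mbox{and}\qquad V(x_0)<0.
\end{equation}
They left open the case $N=3$ and the case $f=0$ \cite[Remarks 1.4 and 1.5]{GY}.

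The assumptions $N\geq4$ and \eqref{flat} serve to push the first minimax level below the energy of one bubble, as in \cite{BN}. In dimension three this requires a strong perturbation or global information on $V$, even for positive definite problems; see \cite{CaZ, LM} for $\R^N$ and \cite{Ga} for the role of the Robin function in bounded domains. Infinitely many solutions of critical Choquard equations were constructed in \cite{CV, GMYZ} for potentials with rotational symmetries.

Our aim is to solve \eqref{E2} in all dimensions $N\geq3$ without any condition like \eqref{flat}. We make the following assumptions.
\begin{itemize}
\item[$(K_1)$] $V$, $K$, $f$ and $\partial_uf$ are continuous and $\Z^N$-periodic in $x$, $K>0$, and $f$ is odd in $u$.
\item[$(K_2)$] $0\leq\partial_uf(x,u)\leq C(1+|u|^{p-2})$.
\item[$(K_3)$] $\vartheta F(x,u)\leq uf(x,u)$ for some $\vartheta>1$.
\item[$(K_4)$] $0\notin\sigma(-\Delta+V)$.
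\item[$(K_5)$] For some open ball $B_0$, \ $\displaystyle\limsup_{t\to0^+}\ \inf_{x\in B_0}\frac{F(x,t)}{t^p}=+\infty$.
\end{itemize}
Let $J$ be the energy functional, defined in \eqref{J} below. Our main result is the following.

\begin{thm}\label{T1}
Let $N\geq3$, $0<\mu<\min\{4,N\}$ and assume $(K_1)$--$(K_5)$. Then \eqref{E2} has solutions $u_n\in H^1(\R^N)$ with $J(u_n)\to+\infty$. In particular it has infinitely many geometrically distinct solutions.
\end{thm}

\begin{cor}\label{C1}
Let $N,\mu,V,K$ be as in Theorem \ref{T1} and let $f=\lambda|u|^{q-2}u$ with $\lambda>0$ and $2\leq q<p$. There is $C>0$ such that for every $T\geq1$ equation \eqref{E2} has a solution with
$$T\leq J(u)\leq C\,T^{1+N(q-2)/\mu}.$$
\end{cor}

Condition $(K_5)$ excludes $f=0$. A different argument reaches this case in dimension three when the kernel decays slowly.

\begin{thm}\label{T2}
Let $0<\mu<1$ and let $V\in C(\R^3)$ be $\Z^3$-periodic with $0\notin\sigma(-\Delta+V)$ and $\min V<0$. Then
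\begin{equation}\label{E3}
-\Delta u+V(x)u=(|x|^{-\mu}*|u|^{6-\mu})|u|^{4-\mu}u
\end{equation}
has a nontrivial solution in $H^1(\R^3)$. The condition $\min V<0$ is automatic if $0$ lies in a bounded gap.
\end{thm}

\begin{Rem}
(i) Neither $(K_5)$ nor $\min V<0$ can simply be omitted. For $V\equiv K\equiv1$ and $f=0$ the Poho\v{z}aev identity excludes nontrivial solutions \cite{GY}.

(ii) We ask less of $N$, $V$ and $K$ than \cite{GY}, but more of $f$: it must be odd, nondecreasing, differentiable and satisfy $(K_5)$. In particular the powers $q<2$ are not covered. We also do not settle \eqref{E3} for $1\leq\mu<3$, or the local problem of \cite{CS} in dimension three.
\end{Rem}

The proof of Theorem \ref{T1} works at high energy, where we make no attempt to recover the Palais--Smale condition. Put
\begin{equation}\label{nu}
\nu=\frac{N(p-1)}{2p}=1+\frac{N-\mu}{2p}.
\end{equation}
We show that a $(PS)$ sequence of large energy $c$, made of bubbles and of solutions of bounded energy, has at most $Cc^\nu$ unstable directions. On the other hand, the long range of the kernel and $(K_5)$ produce $(PS)$ sequences with $k$ unstable directions and $c^\nu=o(k)$.

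The comparison of Morse indices and minimax levels through the Cwikel--Lieb--Rozenblum inequality goes back to Bahri and Lions \cite{BL} and Tanaka \cite{T}. For the critical Choquard equation on the sphere, minimax growth and Morse indices are studied in \cite{CZ}. Index information without compactness was obtained in \cite{CEL, FG}. We prove the version that we need directly, by the method of volume elements from the theory of attractors \cite{CFT}. Theorem \ref{T2} combines three known ideas: a genus argument below twice the first level, as in \cite{CW}; the attraction between bumps of opposite signs found in \cite{GV}; and the Kelvin transform of a nodal bubble at one of its zeros, used in \cite{PR, SWY}.

In Section 2 we remove the negative space and construct $(PS)$ sequences with second order information. Section 3 contains the proofs of Theorem \ref{T1} and Corollary \ref{C1}, and Section 4 that of Theorem \ref{T2}.

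\section{\large Reduced functional and $(PS)$ sequences}

In this section we assume only $(K_1)$--$(K_4)$. We write $|\cdot|_s$ for the norm of $L^s(\R^N)$. In Sections 2 and 3 the constants $C,C_1,\dots$ depend only on the equation.

Let $L=-\Delta+V$, $E=H^1(\R^N)$, $Q(u,v)=\int(\nabla u\nabla v+Vuv)$ and $Q(u)=Q(u,u)$. By $(K_4)$ the spectral projections of $L$ give a splitting $E=E^+\oplus E^-$, orthogonal for an equivalent Hilbert norm $\|\cdot\|$, such that $Q(u)=\|u^+\|^2-\|u^-\|^2$. Since $V$ is bounded, $L$ is bounded on its negative spectral subspace. Hence
\begin{equation}\label{neg}
LE^-\subset E^-\subset H^2(\R^N),\qquad \|v\|_{H^2}+\|Lv\|_{H^2}\leq C\|v\|\quad\mbox{for }v\in E^-.
\end{equation}

Equation \eqref{E2} is \eqref{E1} with $G=p^{-1/2}(K|u|^p+F)$. This function is even and convex in $u$. With $\theta=\min\{p,\vartheta\}>1$ and $b(s)=C(1+|s|^{p-2})$ we have
\begin{equation}\label{G}
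C^{-1}|s|^p\leq G\leq C(s^2+|s|^p),\quad \theta G\leq sg,\quad 0\leq\partial_sg\leq b,\quad g^2\leq2bG.
\end{equation}
The last inequality comes from $g^2=2\int_0^sg\,\partial_sg$. We abbreviate $G(u)=G(\cdot,u(\cdot))$ and set
\begin{equation}\label{J}
\Phi_u=|x|^{-\mu}*G(u),\qquad \Psi(u)=\frac12D(G(u),G(u)),\qquad J(u)=\frac12Q(u)-\Psi(u).
\end{equation}
Solutions of \eqref{E2} are the critical points of $J$.

\begin{lem}\label{L1}
$\Psi$ is even, convex and of class $C^2$, and $\Psi,\Psi',\Psi''$ are bounded on bounded sets. Moreover,
\begin{gather}
|\Phi_u|_{2N/\mu}\leq C\Psi(u)^{1/2},\label{Phi}\\
J(u)-\tfrac12J'(u)u\geq\tfrac{\theta-1}{2\theta}\Psi'(u)u\geq(\theta-1)\Psi(u),\label{AR}\\
0\leq\Psi''(u)[e,e]\leq C\int\Phi_u(1+|u|^{p-2})e^2.\label{Hess}
\end{gather}
\end{lem}

\begin{proof}
If $u_n\to u$ in $E$, then $\partial_sg(u_n)\to\partial_sg(u)$ in $L^\infty+L^{2^*/(p-2)}$. Indeed, we use uniform continuity where $|u_n|+|u|$ is small and dominated convergence elsewhere. As $2<2r<2^*=pr$, it follows that $u\mapsto G(u)$ is $C^2$ from $E$ to $L^r$, with derivatives bounded on bounded sets. By Proposition \ref{HLS} the same holds for $\Psi$.

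The Cauchy--Schwarz inequality for $D$ gives $|\int\Phi_ua|\leq C\Psi(u)^{1/2}|a|_r$, which is \eqref{Phi}. By \eqref{G}, $\Psi'(u)u\geq2\theta\Psi(u)$, and \eqref{AR} follows. Finally,
$$\Psi''(u)[e,e]=\int\Phi_u\,\partial_sg(u)e^2+D(g(u)e,g(u)e)\geq0,$$
and by \eqref{G}, $|ge|(x)\,|ge|(y)\leq (be^2)(x)G(y)+(be^2)(y)G(x)$, all functions being evaluated at $u$. This gives \eqref{Hess}.
\end{proof}

\begin{lem}\label{L2}
If $u_n\rightharpoonup u$ in $E$, then $\Phi_{u_n}\to\Phi_u$ in $L^s_{loc}$ for $1\leq s<2N/\mu$, and $\Psi'(u_n)\varphi\to\Psi'(u)\varphi$ for $\varphi\in C_0^\infty$. If $f=0$, the same is true with $D^{1,2}(\R^N)$ in place of $E$.
\end{lem}

\begin{proof}
Since $p<2^*$, $G(u_n)\to G(u)$ in $L^1_{loc}$. By H\"older's inequality, the contribution of $\{|y|>R\}$ to $\Phi_{u_n}$ is $O(R^{-\mu/2})$ on compact sets, uniformly in $n$. Hence $\Phi_{u_n}\to\Phi_u$ in $L^1_{loc}$, and \eqref{Phi} gives the first claim. The second follows because $g(u_n)\to g(u)$ in $L^t_{loc}$ for $t<2^*/(p-1)$ and $\frac{\mu}{2N}+\frac{p-1}{2^*}=\frac{N+2}{2N}<1$.
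\end{proof}

We now eliminate $E^-$, as in \cite{BJS}. For $w\in E^+$ the function $v\mapsto J(w+v)$ on $E^-$ has Hessian at most $-\mathrm{Id}$. So it has a unique maximum point $h(w)$. The map $h$ is odd, and it is $C^1$ by the implicit function theorem. Put
$$\hat w=w+h(w),\qquad I(w)=J(\hat w)=\max_{v\in E^-}J(w+v).$$
Then $J'(\hat w)$ vanishes on $E^-$ and equals $I'(w)$ on $E^+$. Thus $I$ is even and $C^2$. From $J(\hat w)\geq J(w)$ we get $\|h(w)\|^2\leq2\Psi(w)$.

\begin{lem}\label{L3}
(i) There are $\rho,\alpha>0$ such that $I(w)\geq\alpha$ for $\rho\leq\|w\|\leq3\rho$.

(ii) $\|e\|^2-\Psi''(\hat w)[e,e]\leq I''(w)[e,e]\leq\|e\|^2$ for $e\in E^+$. In particular $I''$ is bounded on bounded sets.

(iii) There is $\delta_0>0$ such that $\|w\|\leq C(1+c)$ whenever $c\geq0$, $I(w)\leq c$ and $\|I'(w)\|\leq\delta_0$.
\end{lem}

\begin{proof}
(i) follows from $I(w)\geq J(w)\geq\frac12\|w\|^2-C(\|w\|^4+\|w\|^{2p})$.

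(ii) Let $v=h'(w)e$. Differentiation shows that $J''(\hat w)[e+v,\cdot]$ vanishes on $E^-$. Hence
$$I''(w)[e,e]=J''(\hat w)[e+v,e+v]=J''(\hat w)[e,e]-J''(\hat w)[v,v].$$
The middle term is at most $\|e\|^2$, and $J''(\hat w)[v,v]\leq0$.

(iii) Let $u=\hat w$ and $e=w/\|w\|$. By convexity, $\Psi'(u)e\leq\Psi(e)+\Psi'(u)u$. With \eqref{AR} this gives
$$\|w\|=I'(w)e+\Psi'(u)e\leq\|I'(w)\|+C\big(1+c+\|I'(w)\|\,\|w\|\big),$$
and the last term is absorbed if $\delta_0$ is small.
\end{proof}

We call a finite dimensional subspace $Y\subset E^+$ \emph{admissible at level $c$} if $I\leq c$ on $Y$ and $I\leq0$ on $Y\setminus B$, where $B\subset Y$ is some closed ball centered at $0$. We take its radius larger than $3\rho$.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\alpha/2,\infty)$. Let $\eta_t$ be the flow of $-\chi(I)\nabla I$. It is odd and $C^1$, decreases $I$, and fixes every point of $\{I\leq0\}$. It exists for all $t\geq0$ because $\int\|\partial_t\eta_tw\|^2dt\leq\max\{I(w),0\}$.

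Suppose that $Y$ is admissible at level $c$, $y\in B$ and $I(\eta_Ty)\geq\alpha$. Then $\chi(I)=1$ near $\eta_ty$ for $0\leq t\leq T$, and
\begin{equation}\label{flow}
\int_0^T\|I'(\eta_ty)\|^2dt\leq c,\qquad \sup_{0\leq t\leq T}\|\eta_ty\|\leq R_Y,
\end{equation}
with $R_Y$ independent of $y$ and $T$. Indeed, by Lemma \ref{L3}(iii) the part of the orbit outside the ball of radius $C(1+c)$ has length at most $c/\delta_0$.

\begin{Prop}\label{P1}
Let $Y$ be admissible at level $c$, with $\dim Y=k\geq2$. For every $\delta>0$ there are $w\in E^+$ and orthonormal $e_1,\dots,e_k\in E^+$ such that
$$I(w)\leq c,\qquad\|I'(w)\|\leq\delta,\qquad\sum_{i=1}^kI''(w)[e_i,e_i]\leq\delta.$$
\end{Prop}

\begin{proof}
Suppose that this fails for some $\delta$. For an orthonormal basis $(b_i)$ of $Y$ put $\xi_i(t)=D\eta_t(y)b_i$. These vectors are linearly independent, and $\cj_t(y)=\det(\langle\xi_i,\xi_j\rangle)^{1/2}$ is the Jacobian of $\eta_t|_Y$.

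\emph{Step 1: the flow contracts volume.} Let $A_T=\{y\in B:I(\eta_Ty)\geq\alpha\}$. For $y\in A_T$ and $t\leq T$ we have $\dot\xi_i=-I''(\eta_ty)\xi_i$. Therefore
$$\frac{d}{dt}\log\cj_t(y)=-\sum_{i=1}^kI''(\eta_ty)[e_i,e_i],$$
where $(e_i)$ is an orthonormal basis of the span of the $\xi_i(t)$. The right side is less than $-\delta$ when $\|I'(\eta_ty)\|\leq\delta$. By \eqref{flow}, the remaining times have measure at most $c/\delta^2$, and at those times the right side is at most a constant $M$ independent of $y$ and $T$. Hence
\begin{equation}\label{vol}
\int_{A_T}\cj_T\,dy\leq|B|\exp\big(-\delta T+(\delta+M)c/\delta^2\big)\to0\qquad\mbox{as }T\to\infty.
\end{equation}

\emph{Step 2: symmetry forbids this.} Fix $T$. Since $\eta_T(B)$ is compact, there is an orthogonal projection $P$ onto a finite dimensional space $H\supset Y$ with $\|\eta_Ty-P\eta_Ty\|\leq\rho$ on $B$. The map $\gamma=P\eta_T:Y\to H$ is odd, $C^1$ and equal to the identity outside $B$. Its Jacobian is at most $\cj_T$. By Lemma \ref{L3}(i),
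$$\Omega=\{y\in Y:\rho<\|\gamma(y)\|<2\rho\}\subset A_T.$$
For $\rho<s<2\rho$ let $\Sigma_s=\{w\in\gamma(\Omega):\|w\|=s\}$. The set $\{\|\gamma\|<s\}$ is a bounded symmetric neighborhood of $0$ in $Y$. By the Borsuk--Ulam theorem on its boundary, $\Sigma_s$ meets every linear subspace $X\subset H$ of codimension $k-1$ in at least two points.

For almost every $s$ the set $\Sigma_s$ is countably $(k-1)$-rectifiable. The spherical Crofton formula states that the mean number of points of $\Sigma_s\cap X$, over all such $X$, is $2s^{1-k}\ch^{k-1}(\Sigma_s)/|S^{k-1}|$. So $\ch^{k-1}(\Sigma_s)\geq|S^{k-1}|s^{k-1}$. The area and coarea formulas (see \cite[Section 3.2]{F} for all these facts) give
$$\int_{A_T}\cj_T\,dy\geq\ch^k(\gamma(\Omega))\geq\int_\rho^{2\rho}\ch^{k-1}(\Sigma_s)ds\geq|S^{k-1}|\rho^k.$$
This contradicts \eqref{vol}.
\end{proof}

\section{\large Proof of the main result}

We first construct admissible subspaces of large dimension at comparatively low levels. Put $G_0(t)=\inf_{x\in B_0}G(x,t)$, and recall the exponent $\nu$ from \eqref{nu}. We use Kashin's theorem \cite{K}: there is an absolute constant $c_0>0$ such that every $\R^n$ has a subspace of dimension $\lfloor n/2\rfloor$ on which $|a|_{\ell^1}\geq c_0\sqrt n\,|a|_{\ell^2}$.

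\begin{lem}\label{L4}
For every small $t>0$ there is a subspace $Y_t$ of dimension $k_t\geq2$, admissible at a level $c_t>0$, such that
\begin{equation}\label{ct}
\frac{c_t}{k_t}\leq Ct^2,\qquad \frac{c_t^{\nu}}{k_t}\leq C\Big(\frac{t^p}{G_0(t)}\Big)^{N/p},\qquad c_t\leq Ct^2\Big(\frac{t}{G_0(t)}\Big)^{\frac{2N}{N-\mu}}.
\end{equation}
\end{lem}

\begin{proof}
Let $S\subset B_0$ be a ball of radius $1/\kappa$, where $\kappa>2$ will be fixed below. By rescaling a fixed test function we obtain $\zeta\in C_0^\infty(S)$ such that $z=\Delta\zeta$ satisfies
$$|z|_2=1,\qquad|\nabla z|_2\leq C\kappa,\qquad|\zeta|_2\leq C\kappa^{-2}.$$
For an integer $m\geq2$ let $\Lambda=\{1,\dots,m\}^N$, $S_m=S+\Lambda$ and $z_a=\sum_{j\in\Lambda}a_jz(\cdot-j)$ for $a\in\R^\Lambda$. The translates have disjoint supports. Integrating by parts and using \eqref{neg}, we find
\begin{equation}\label{za}
\|z_a\|\leq C\kappa|a|_{\ell^2},\qquad\Big|\int z_av\Big|\leq C\kappa^{-2}|a|_{\ell^2}\|v\|\quad\mbox{for }v\in E^-.
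\end{equation}
Let $X\subset\R^\Lambda$ be a subspace given by Kashin's theorem, and put $Y=\{z_a^+:a\in X\}$.

Consider $u=z_a+v$ with $a\in X$ and $v\in E^-$. If $Q(u)<0$ then $J(u)<0$, so assume $Q(u)\geq0$. Then $\|u^-\|\leq\|z_a^+\|$, whence $\|v\|\leq2\|z_a\|$. Put $a'_j=\operatorname{sign}a_j$. By \eqref{za},
$$\int uz_{a'}\geq|a|_{\ell^1}-C\kappa^{-1}m^{N/2}|a|_{\ell^2}\geq\frac{c_0}2m^{N/2}|a|_{\ell^2}$$
if $\kappa$ is large. We fix such a $\kappa$; it does not depend on $m$. The mean value $s$ of $|u|$ over $S_m$ then satisfies
\begin{equation}\label{mean}
|a|_{\ell^2}\leq Cm^{N/2}s,\qquad\mbox{and so}\qquad\tfrac12Q(u)\leq\tfrac12\|z_a\|^2\leq C_1m^Ns^2.
\end{equation}
If $z_a^+=0$ we may take $u=0$, and \eqref{mean} gives $a=0$. Thus $\dim Y=\dim X\geq m^N/3$.

By convexity and periodicity, $G(x,\tau)\geq G_0(t)(|\tau|/t-1)$ for $x\in S_m$ and all $\tau\in\R$. Since $\operatorname{diam}S_m\leq Cm$, for $s\geq2t$ we obtain
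$$\Psi(u)\geq\frac{1}{2(Cm)^\mu}\Big(|S_m|\,G_0(t)\frac{s}{2t}\Big)^2=C_2m^{2N-\mu}\frac{G_0(t)^2}{t^2}s^2.$$
Let $m$ be the least integer with $C_2m^{N-\mu}G_0(t)^2\geq C_1t^2$. For small $t$ we have $G_0(t)\leq Ct^2$, so $m$ is large and $m^{N-\mu}\leq Ct^2/G_0(t)^2$. Now $J(u)\leq0$ if $s\geq2t$, which by \eqref{mean} is the case when $|a|_{\ell^2}$ is large. Otherwise
$$J(u)\leq c_t:=4C_1m^Nt^2.$$
Since $I(z_a^+)=\max_vJ(z_a+v)$, the space $Y_t=Y$ is admissible at level $c_t$. The first and third bounds in \eqref{ct} are immediate. For the second, \eqref{nu} gives
$$\frac{c_t^\nu}{k_t}\leq Ct^{N(p-1)/p}\,(m^{N-\mu})^{N/(2p)}\leq C\Big(\frac{t^p}{G_0(t)}\Big)^{N/p}.\qedhere$$
\end{proof}

For the opposite estimate we use the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}. It states that if $0\leq W\in L^{N/2}$, then a subspace of $E$ on which $\int(|\nabla e|^2-We^2)$ is negative definite has dimension at most $C\int W^{N/2}$. Consequently, on any finite dimensional subspace, the $j$-th largest eigenvalue of the form $\int We^2$ relative to $\|e\|^2$ is at most $C|W|_{N/2}\,j^{-2/N}$. Summing over $j$, we get for orthonormal $e_1,\dots,e_k\in E$ the bound (compare \cite{Li})
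\begin{equation}\label{CLR}
\sum_{i=1}^k\int We_i^2\leq C|W|_{N/2}\,k^{1-2/N}.
\end{equation}

\begin{lem}\label{L5}
If $Y$ is admissible at level $c$ and $\dim Y=k\geq2$, then \eqref{E2} has a solution $u$, possibly zero, with $0\leq J(u)\leq c$ and
\begin{equation}\label{key}
k\leq C_3\big(c^\nu+c\,J(u)^{(N-\mu)/\mu}\big).
\end{equation}
The constant $C_3$ does not depend on $Y$, $c$ or $k$.
\end{lem}

\begin{proof}
Proposition \ref{P1} and Lemma \ref{L3} give a bounded sequence $u_n=\hat w_n$ and orthonormal systems $e_1^n,\dots,e_k^n$ with
$$J(u_n)\leq c,\qquad J'(u_n)\to0,\qquad\sum_{i=1}^k\Psi''(u_n)[e_i^n,e_i^n]\geq k-\frac1n.$$
By \eqref{AR}, $\limsup\Psi(u_n)\leq Cc$. Write $\Phi_n=\Phi_{u_n}$ and $\square_z=z+[0,1)^N$ for $z\in\Z^N$.

\emph{Step 1: discarding the cubes where $\Phi_n$ is small.} For $\delta_1>0$ let
$$Z_n=\{z\in\Z^N:\|\Phi_n\|_{L^{N/2}(\square_z)}\geq\delta_1\},\qquad\Omega_n=\bigcup_{z\in Z_n}\square_z.$$
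The Sobolev inequality on each cube gives $\int_{\R^N\setminus\Omega_n}\Phi_ne^2\leq C\delta_1\|e\|^2$. So by \eqref{Hess} we can fix $\delta_1$, depending only on the equation, such that
$$\Psi''(u_n)[e,e]\leq\frac12\|e\|^2+C\int\Phi_n\big(|u_n|^{p-2}+1_{\Omega_n}\big)e^2.$$
Since $\mu<4$ we have $N/2<2N/\mu$. Hence, for $z\in Z_n$,
\begin{equation}\label{cube}
\delta_1^{N/2}\leq\int_{\square_z}\Phi_n^{N/2}\leq C\|\Phi_n\|_{L^{N/2}(\square_z)}^{2N/\mu}\leq C\int_{\square_z}\Phi_n^{2N/\mu}.
\end{equation}
In particular $\#Z_n$ is bounded in $n$, by \eqref{Phi}. From \eqref{CLR} we now obtain, for large $n$,
\begin{equation}\label{two}
k\leq C\int\big(\Phi_n|u_n|^{p-2}\big)^{N/2}+C\int_{\Omega_n}\Phi_n^{N/2}.
\end{equation}

\emph{Step 2: the critical term.} Let $a=\frac{N(p-2)}{2p}=1-\frac{\mu}{2p}$. By \eqref{G}, $\int\Phi_n|u_n|^p\leq C\Psi(u_n)$. H\"older's inequality and \eqref{Phi} give
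$$\int\big(\Phi_n|u_n|^{p-2}\big)^{N/2}=\int(\Phi_n|u_n|^p)^a\,\Phi_n^{N/p}\leq\Big(\int\Phi_n|u_n|^p\Big)^a|\Phi_n|_{2N/\mu}^{N/p}\leq C\Psi(u_n)^{a+\frac N{2p}}.$$
As $a+\frac N{2p}=\nu$, the upper limit of this term is at most $Cc^\nu$.

\emph{Step 3: the remaining term.} If $Z_n$ is empty for infinitely many $n$, take $u=0$. Otherwise we pass to a subsequence along which $\#Z_n$ is constant and, after numbering the points of $Z_n$, each difference of two points is constant or tends to infinity. Then
$$Z_n=\bigcup_{j=1}^l(y_n^j+A_j),\qquad|y_n^i-y_n^j|\to\infty\quad\mbox{for }i\neq j,$$
with $y_n^j\in\Z^N$ and fixed finite sets $A_j\subset\Z^N$. We may assume that $u_n(\cdot+y_n^j)\to u^j$ weakly and almost everywhere. By periodicity and Lemma \ref{L2}, each $u^j$ solves \eqref{E2}.

Both $\Psi(u)$ and $J(u)-\frac12J'(u)u$ are double integrals of nonnegative functions. So Fatou's lemma, applied on large disjoint balls around the $y_n^j$, gives
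$$\sum_j\Psi(u^j)\leq Cc,\qquad 0\leq J(u^j)\leq c.$$
By Lemma \ref{L2}, $\Phi_n(\cdot+y_n^j)\to\Phi_{u^j}$ in $L^{N/2}_{loc}$. We pass to the limit in the middle inequality of \eqref{cube}, and then use H\"older's inequality and \eqref{Phi}:
$$\lim_{n\to\infty}\int_{\Omega_n}\Phi_n^{N/2}\leq C\sum_j\sum_{z\in A_j}\|\Phi_{u^j}\|_{L^{N/2}(\square_z)}^{2N/\mu}\leq C\sum_j\Psi(u^j)^{N/\mu}\leq Cc\max_j\Psi(u^j)^{(N-\mu)/\mu}.$$
Let $u$ be the $u^j$ that attains this maximum. By \eqref{AR}, $\Psi(u)\leq CJ(u)$, and \eqref{key} follows from \eqref{two}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
By $(K_5)$ there is a sequence of values $t\to0$ along which $t^p/G_0(t)\to0$. By \eqref{ct}, eventually $C_3c_t^\nu\leq k_t/2$. Lemma \ref{L5} applied to $Y_t$ then gives a solution $u_t$ with
\begin{equation}\label{final}
c_t\geq J(u_t)\geq\Big(\frac{k_t}{2C_3c_t}\Big)^{\frac{\mu}{N-\mu}}\geq C^{-1}t^{-\frac{2\mu}{N-\mu}}.
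\end{equation}
The right side tends to infinity. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{C1}.}
Assumptions $(K_1)$--$(K_5)$ hold and $G_0(t)\geq C^{-1}t^q$. So \eqref{final} is valid for all small $t$, and \eqref{ct} gives $c_t\leq Ct^{-2(\mu+N(q-2))/(N-\mu)}$. For large $T$ choose $t$ so that the right side of \eqref{final} equals $T$. The remaining values $T\geq1$ are covered by enlarging $C$. \hfill$\Box$

\section{\large The unperturbed equation in dimension three}

From now on the assumptions of Theorem \ref{T2} are in force, so $N=3$, $K\equiv1$, $f=0$ and $p=6-\mu$. Put
$$\cd(u)=D(|u|^p,|u|^p),\qquad\beta_u=(|x|^{-\mu}*|u|^p)|u|^{p-2}\in L^{3/2},\qquad a_p=\frac{p-1}{2p}.$$
Then $J=\frac12Q-\frac1{2p}\cd$. The limit equation is
\begin{equation}\label{lim}
-\Delta W=\beta_WW,\qquad W\in D^{1,2}(\R^3).
\end{equation}
The quantities $|\nabla W|_2$ and $\cd(W)$, and hence \eqref{lim}, are invariant under translations, the dilations $W_\vr=\vr^{-1/2}W(\cdot/\vr)$ and the Kelvin transform. Let $S_{H,L}$ be the best constant in
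\begin{equation}\label{SHL}
S_{H,L}\,\cd(W)^{1/p}\leq|\nabla W|_2^2,
\end{equation}
and put $d=S_{H,L}^{p/(p-1)}$. Nontrivial solutions of \eqref{lim} satisfy $|\nabla W|_2^2=\cd(W)\geq d$. The positive ones are the translates and dilates of $U=C_\mu(1+|x|^2)^{-1/2}$, and $\cd(U)=d$; see \cite{DY, GY2, GHPS}. Define
$$d_1=\inf\{\cd(W):W\mbox{ is a sign-changing solution of \eqref{lim}}\},\qquad d_*=\min\{d_1,2d\}.$$

\begin{lem}\label{L6}
Let $|\nabla u_n|_2^2$ and $\cd(u_n)$ tend to the same limit $\ell\in(0,2d)$. Assume that either each $u_n$ solves \eqref{lim}, or $u_n\in E$, $|u_n|_2\to0$ and $J'(u_n)\to0$. Then, after translations and dilations, a subsequence converges in $D^{1,2}$ to a solution of \eqref{lim}.
\end{lem}

\begin{proof}
Since $|u_n|_6\not\to0$, by \cite{So} there are $x_n$ and $\vr_n$ such that, along a subsequence, $\tilde u_n=\vr_n^{1/2}u_n(x_n+\vr_n\cdot)\to W\neq0$ weakly in $D^{1,2}$ and almost everywhere. In the second case $\vr_n\to0$, because $|\tilde u_n|_2=|u_n|_2/\vr_n$, so rescaled test functions are bounded in $E$. In both cases $W$ solves \eqref{lim}, by Lemma \ref{L2}.

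Let $r_n=\tilde u_n-W$. The nonlocal Brezis--Lieb lemma \cite{GY2} states that $\cd(\tilde u_n)-\cd(r_n)\to\cd(W)$. Hence $|\nabla r_n|_2^2$ and $\cd(r_n)$ both tend to $\ell-\cd(W)<d$. By \eqref{SHL} this limit is $0$.
\end{proof}

\begin{lem}\label{L7}
There is a two dimensional subspace of $E^+$ which is admissible at a level $c<a_pd_*$.
\end{lem}

\begin{proof}
\emph{Step 1: a linear criterion.} On any finite dimensional $Y\subset E^+$ we have $I\leq0$ outside a ball. Indeed, suppose that $u_n\in Y\oplus E^-$, $J(u_n)\geq0$ and $\|u_n\|\to\infty$. Then $\|u_n^-\|\leq\|u_n^+\|$, so a subsequence of $u_n/\|u_n\|$ has a nonzero weak limit. By Fatou's lemma $\cd(u_n)/\|u_n\|^2\to\infty$, which contradicts $J(u_n)\geq0$.

For $w\in D^{1,2}$ and $0<\tau\leq1$ put
$$\mathfrak q(u,v)=Q(u,v)-\tau\int\beta_wuv,\qquad \Theta(z)=\sup\{\mathfrak q(z,v):v\in E^-,\ \|v\|\leq1\}.$$
Suppose that $Z\subset E$ is two dimensional and
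\begin{equation}\label{crit}
\mathfrak q(z,z)+\Theta(z)^2<0\qquad\mbox{for all }z\in Z\setminus\{0\}.
\end{equation}
For $u=z+v\in Z+E^-$ we have
$$\mathfrak q(u,u)\leq\mathfrak q(z,z)+2\Theta(z)\|v\|-\|v\|^2\leq\mathfrak q(z,z)+\Theta(z)^2.$$
It follows that $Z\cap E^-=\{0\}$. By H\"older's inequality and the Cauchy--Schwarz inequality for $D$, it also follows that
$$Q(u)\leq\tau\int\beta_wu^2\leq\tau\cd(w)^{1-1/p}\cd(u)^{1/p}.$$
Maximizing over the value of $\cd(u)$, we see that $Y=\{z^+:z\in Z\}$ is admissible at level $a_p\tau^{p/(p-1)}\cd(w)$. It remains to choose $w$, $\tau$ and $Z$. Since $H^2(\R^3)\subset L^\infty$, \eqref{neg} gives
\begin{equation}\label{Th}
\Theta(z)\leq C\big(|z|_1+|\beta_wz|_1\big).
\end{equation}

\emph{Step 2: the case $d_1\geq2d$.} Let $w_1=\varphi U_\vr$, where $0\leq\varphi\leq1$ is smooth, supported in the unit ball and equal to $1$ near $0$. Let $w_2=w_1(\cdot-(3,0,0))$, $w=w_1+w_2$ and $Z=\operatorname{span}\{w_1,w_2\}$. The usual estimates \cite{BN, GY2} give
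$$Q(w_i)=d+O(\vr),\qquad\cd(w_i)=d+O(\vr).$$
Since $\int w_i^p$ is of exact order $\vr^{\mu/2}$, the interaction $\omega=D(w_1^p,w_2^p)$ is of exact order $\vr^\mu$. Moreover $\mathfrak q(w_1,w_2)=0$, and
$$\int\beta_ww_i^2=d+\omega+O(\vr),\qquad|w_i|_1=O(\vr^{1/2}),\qquad|\beta_ww_i|_1\leq C|w_i^{p-1}|_{6/p}=O(\vr^{1/2}).$$
So \eqref{crit} holds with $\tau=(d+M\vr)/(d+\omega)$, for a large fixed $M$ and small $\vr$. Because $\mu<1$, we have $\tau<1$ and
$$\tau^{\frac p{p-1}}\cd(w)=2d\,(1+\omega/d)^{-\frac1{p-1}}(1+O(\vr))<2d=d_*.$$

\emph{Step 3: the case $d_1<2d$.} The positive and negative parts $W_\pm$ of a sign-changing solution with $\cd(W)\leq2d$ satisfy $|\nabla W_\pm|_2^2\leq C|\nabla W_\pm|_2^p$, so their norms are bounded below. By Lemma \ref{L6}, $d_1$ is therefore attained by a sign-changing solution $W$.

Every solution of \eqref{lim} lies in all $L^s_{loc}$, $s<\infty$, by the Brezis--Kato theorem \cite{BK}. Its Riesz potential is then locally bounded, so the solution is $C^1$. Taking the Kelvin transform centered at a zero of $W$, we may thus assume that
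$$|W(x)|\leq C(1+|x|)^{-2}.$$
In particular $W\in E$. There is $\psi\in C_0^\infty$ with $\int(|\nabla\psi|^2-\beta_W\psi^2)<0$. Otherwise $W_+$ would minimize this form, so it would be superharmonic and positive everywhere.

Choose the origin so that $V(0)<0$. Take $w=W_\vr$, $Z=\operatorname{span}\{W_\vr,\psi_\vr\}$ and $\tau=1-a\vr^2$, where $0<a<|V(0)|\,|W|_2^2/d_1$. By \eqref{lim},
$$\mathfrak q(W_\vr,v)=\int VW_\vr v+a\vr^2\int\beta_wW_\vr v\qquad\mbox{for all }v\in E.$$
Hence, for some $c'>0$ and all small $\vr$,
$$\mathfrak q(W_\vr,W_\vr)\leq-c'\vr^2,\qquad\mathfrak q(W_\vr,\psi_\vr)=O(\vr^2),\qquad\mathfrak q(\psi_\vr,\psi_\vr)\leq-c'.$$
Since $|W_\vr|\leq C\vr^{3/2}|x|^{-2}$ and $|x|^{-2}\in L^1+L^2$, \eqref{neg} gives $\Theta(W_\vr)=O(\vr^{3/2})$. By \eqref{Th}, $\Theta(\psi_\vr)\leq C(|\psi_\vr|_1+|\psi_\vr|_3)\to0$. So \eqref{crit} holds for small $\vr$, and $\tau^{p/(p-1)}\cd(w)<d_1=d_*$.
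\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.}
Suppose that \eqref{E3} has only the zero solution. Take $Y$ and $c$ from Lemma \ref{L7}, and consider the odd continuous function $\Xi(w)=\int|\hat w|^5\hat w$ on $E^+$. We claim that
\begin{equation}\label{claim}
\alpha\leq I(w_n)\leq c,\ \ I'(w_n)\to0\quad\Longrightarrow\quad I(w_n)\to a_pd,\ \ |\Xi(w_n)|\to|U|_6^6.
\end{equation}
It suffices to prove this along subsequences. The sequence $u_n=\hat w_n$ is bounded by Lemma \ref{L3}. By Lemma \ref{L2}, all weak limits of its $\Z^3$-translates are solutions, so they vanish. Lions' lemma \cite[Lemma 1.21]{W} gives $u_n\to0$ in $L^s$ for $2<s<6$. By H\"older's inequality, $\beta_{u_n}u_n\to0$ in $L^t$ for $t$ slightly less than $6/5$. Thus $Lu_n\to0$ in $H^{-2}$, and $|u_n|_2\to0$ by $(K_4)$. Lemma \ref{L6} now applies with $\ell=\lim I(w_n)/a_p<d_*$. The limit cannot change sign, so it is $\pm U$ up to translation and dilation. This proves \eqref{claim}.

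Let $\eta_t$ be the flow of Section 2, and consider the compact set
$$\Gamma=\{y\in B:I(\eta_ty)\geq\alpha\mbox{ for all }t\geq0\}.$$
Fix $T>0$. For $T'>T$ the set $\{y\in Y:\|\eta_{T'}y\|<\rho\}$ is a bounded symmetric neighborhood of $0$ in the plane $Y$. By the Borsuk--Ulam theorem, $\Xi(\eta_Ty)=0$ at some point $y$ of its boundary, and there $I(\eta_{T'}y)\geq\alpha$. Letting $T'\to\infty$, we find $y_T\in\Gamma$ with $\Xi(\eta_Ty_T)=0$.

By \eqref{flow} and \eqref{claim}, $I(\eta_ty)$ decreases to $a_pd$ for every $y\in\Gamma$. The convergence is uniform by Dini's theorem. Hence
$$\int_T^{T+1}\|I'(\eta_ty_T)\|^2dt\to0\qquad\mbox{as }T\to\infty.$$
These arcs stay in a bounded set, on which $I'$ is Lipschitz, and their lengths tend to $0$. So $I'(\eta_Ty_T)\to0$. Since $\Xi(\eta_Ty_T)=0$, this contradicts \eqref{claim}. \hfill$\Box$

\end{document}
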